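\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\title[Reduction of the moduli scheme of hyperelliptic curves]{Reduction modulo $p$ of the coarse moduli scheme\\ of hyperelliptic curves}
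\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g \geq 2$, let $\mathsf{H}_{g}$ be the coarse moduli scheme over $\Z[1/2]$ of hyperelliptic curves of genus $g$, and let $p$ be an odd prime.
We show that $\mathsf{H}_{g} \otimes \F_{p}$ is the coarse moduli scheme in characteristic $p$ if and only if $p^{3}$ does not divide $(2g+1)(2g+2)$.
More precisely, the non-normal points of $\mathsf{H}_{g} \otimes \F_{p}$ are exactly the curves whose automorphism group has order divisible by $p^{3}$.
We then show that for every $n \geq p^{3}$, binary forms of degree $n$ have an invariant in characteristic $p$ that does not lift to characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $g \geq 2$, let $\mathcal{H}_{g}$ be the moduli stack over $\Z[1/2]$ of smooth hyperelliptic curves of genus $g$, and let $\mathsf{H}_{g}$ be its coarse moduli scheme.
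If $A$ is a $\Z[1/2]$-algebra then the coarse moduli scheme of $\mathcal{H}_{g} \otimes A$ maps to $\mathsf{H}_{g} \otimes A$ by a universal homeomorphism.
We say that \emph{coarse base change holds for $A$} if this map is an isomorphism.
For $A=\F_{p}$, this means that every regular invariant of hyperelliptic curves in characteristic $p$ is the reduction of an invariant in characteristic zero.
We call an odd prime $p$ \emph{wild} if it divides $(2g+1)(2g+2)$, and \emph{tame} otherwise.
Thus $p$ is wild precisely when some hyperelliptic curve of genus $g$ in characteristic $p$ has an automorphism of order $p$.

At tame primes, coarse base change follows by averaging over automorphism groups.
For $g=2$ it holds at all primes, by Igusa's explicit description of the moduli scheme \cite{Ig}.
For $g=3$, Lercier and Ritzenthaler \cite{LR} described the moduli space by invariants when $p>7$, and Basson \cite{Ba} studied the smaller characteristics.
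The corresponding problem for modular curves was considered by Katz and Mazur \cite[Ch.\ 8]{KM}, and \v{C}esnavi\v{c}ius \cite{Ce} found counterexamples in characteristic $2$.
Wild ramification of moduli spaces of curves was also investigated by Sekiguchi \cite{Sek}.

As far as we know, the problem has remained open at wild primes for general $g$.
The following theorem settles it for every genus and every odd prime.

\begin{theorem}\label{thm:main}
Let $g \geq 2$ and let $p$ be an odd prime. Then the following are equivalent:
\begin{enumerate}[label=\rm{(\roman*)}]
\item coarse base change holds for $\F_{p}$,
\item coarse base change holds for every $\Z_{(p)}$-algebra,
\item $\mathsf{H}_{g} \otimes \F_{p}$ is normal,
\item $p^{3}$ does not divide $(2g+1)(2g+2)$.
\end{enumerate}
Moreover, if $C$ is a hyperelliptic curve of genus $g$ over an algebraically closed field of characteristic $p$, then
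$\mathsf{H}_{g} \otimes \F_{p}$ is normal at $[C]$ if and only if $p^{3}$ does not divide $|\Aut(C)|$.
\end{theorem}

In particular, coarse base change holds for all $\Z[1/2]$-algebras when $g \leq 12$.
It first fails in genus $13$, for example at the curve $y^{2}=x^{27}-x$ in characteristic $3$.
We do not treat characteristic $2$.

In \S \ref{sec:line} we deduce Theorem \ref{thm:main} from a criterion for configurations of $n$ points on $\PP^{1}$.
That criterion comes down to the first cohomology of an elementary abelian $p$-group $P$ with coefficients in symmetric powers of its augmentation ideal, the exponent being divisible by $|P|$.
In \S \ref{sec:cech} we use local duality to relate these groups to cohomology in high degree.
We prove in \S \ref{sec:rank2} that they vanish when $P$ has rank at most two.
In \S \ref{sec:rank3} we produce a non-zero class in rank three, and in \S \ref{sec:proof-line} we complete the proof of the criterion.

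Several of the tools are known.
Symmetric powers for groups of order $p$ go back to Almkvist and Fossum \cite{AF}; see Elmer \cite{El} for related results on elementary abelian groups.
The use of relatively projective \v{C}ech complexes follows ideas of Fleischmann \cite{Fl} and Symonds \cite{Sy}.
We also use localisation of equivariant cohomology as in Quillen \cite{Qu}, and a translation argument of the kind due to Duflot \cite{Du} and Broto and Henn \cite{BH}.

We now turn to the ring of $\SL_{2}$-invariants of binary forms of degree $n$.
Geyer \cite{Ge} proved that if $p>n$ then every invariant in characteristic $p$ comes from characteristic zero.
Invariants that do not lift are known for particular pairs $(n,p)$, such as $(4,3)$ and $(8,5)$; see \cite{Ba,UR}.
The next theorem, proved in \S \ref{sec:binary}, shows that for each odd $p$ the conclusion of Geyer's theorem holds for only finitely many $n$.
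It makes no claim in the range $p \leq n<p^{3}$.

\begin{theorem}\label{thm:binary}
Let $p$ be an odd prime, let $n \geq p^{3}$, and let $c_{0},\ldots,c_{n}$ be the coefficients of the generic binary form $\sum c_{i}X^{i}Y^{n-i}$.
Then the reduction map
\[
\Z[c_{0},\ldots,c_{n}]^{\SL_{2}} \longrightarrow \F_{p}[c_{0},\ldots,c_{n}]^{\SL_{2}}
\]
between the rings of invariants of the group scheme $\SL_{2}$ is not surjective.
\end{theorem}

\subsection{Conventions and Notation}
Throughout, $p$ is an odd prime.
We call the grading on a symmetric algebra the \emph{weight}, and keep the word \emph{degree} for cohomology.
A module is \emph{projective relative to} a set of subgroups if it is a direct summand of a sum of modules induced from those subgroups.
We refer to \cite{Br} for Tate cohomology $\hH^{*}$ and its duality, and we also apply $\hH^{*}$ to bounded complexes.

\medskip

\begin{tabular}{ll}
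$k$ & an algebraically closed field of infinite transcendence degree over $\F_{p}$\\
$W$ & the ring of Witt vectors of $k$\\
$\ol{M}$, $M^{*}$ & the reduction $M/pM$ and the linear dual of $M$\\
$\beta$ & the Bockstein $\hH^{j}(G,\ol{M}) \to \hH^{j+1}(G,\ol{M})$, for $M$ torsion-free\\
$P$, $q$ & an elementary abelian $p$-group and its order\\
$L$ & a subgroup of $P$ of order $p$
\end{tabular}

\medskip

\noindent
The map $\beta$ is a derivation, and it kills reductions of integral classes.

\section{Preliminaries}\label{sec:prelims}

\subsection{A lemma on invariants and base change}

\begin{lemma}\label{lem:base-change}
Let $G$ be a finite group acting on a torsion-free ring $R$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item For every abelian group $A$ there is an exact sequence
\[
0 \longrightarrow R^{G} \otimes A \longrightarrow (R \otimes A)^{G} \longrightarrow \Tor_{1}^{\Z}(H^{1}(G,R),A) \longrightarrow 0.
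\]
\item Suppose that $R$ is a smooth $W$-algebra, that the action is $W$-linear, and that $\ol{R}$ is a domain on which $G$ acts faithfully.
Let $x$ be a $k$-point with stabiliser $G_{x}$ and local ring $\cO_{x}$.
Then $R^{G}/pR^{G}$ is normal at the image of $x$ if and only if the finite $R^{G}$-module $H^{1}(G,R)$ vanishes there.
This is equivalent to $H^{1}(G_{x},\cO_{x})=0$, and to $H^{1}(G_{x},\widehat{\cO}_{x})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the universal coefficient theorem.
In (ii), flat base change and Shapiro's Lemma show that the completions of $H^{1}(G,R)$ and $H^{1}(G_{x},\cO_{x})$ are both equal to $H^{1}(G_{x},\widehat{\cO}_{x})$.
The module $H^{1}(G,R)$ is killed by a power of $p$, and by (i) its $p$-torsion is the cokernel of $R^{G}/pR^{G} \hookrightarrow \ol{R}^{G}$.
Since $G_{x}$ is trivial for general $x$, this inclusion is finite and birational.
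Its target is normal, so it is the normalisation.
\end{proof}

\subsection{Elementary abelian groups}\label{subsec:elem}
For $\chi \in \Hom(P,\F_{p})$, let $a_{\chi} \in H^{1}(P,k)$ be its class and let $b_{\chi}=\beta a_{\chi}$.
Fix a basis $\sigma_{1},\ldots,\sigma_{r}$ of $P$, and let $a_{i},b_{i}$ correspond to the dual basis. Then
\[
H^{*}(P,k)=\Lambda(a_{1},\ldots,a_{r}) \otimes k[b_{1},\ldots,b_{r}],
\]
and in positive degrees $H^{*}(P,W)$ is identified with the image of $\beta$.
Let $\Delta=\prod b_{\chi}$, where we take one $\chi$ with each maximal subgroup as kernel.
Thus $\Delta$ restricts to zero on every proper subgroup, and so it kills transfers from proper subgroups.

Let $F_{L}^{s}H^{j}(P,M)$ be the filtration of the Hochschild--Serre spectral sequence for $L \leq P$.
It is the image of $H^{j}(P/L,\tau_{\leq j-s}R\Gamma(L,M))$.
Equivalently, it consists of the classes that pull back to zero on the part in degrees $<s$ of a free resolution of the trivial module for $P/L$.
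The filtration is multiplicative, and $F_{L}^{1}$ is the kernel of restriction to $L$.
On $H^{*}(P,k) \cong H^{*}(P/L,k) \otimes H^{*}(L,k)$ it is the filtration by the degree of the first factor.
In particular, $a_{\chi} \in F_{L}^{1}$ and $b_{\chi} \in F_{L}^{2}$ when $\chi(L)=0$.

\subsection{Symmetric powers of augmentation ideals}
Let $X$ be a finite free $P$-set with a base point $x_{0}$. Put
\[
I(X)=\ker(W[X] \to W), \qquad S(X)=\Sym_{W} I(X), \qquad V(X)=\Spec \ol{S(X)}.
\]
We omit $X$ when it is clear.
The elements $\ell_{\sigma}=\sigma x_{0}-x_{0}$ form a cocycle, whose class $\lambda \in H^{1}(P,I)$ is that of the extension $0 \to I \to W[X] \to W \to 0$.

The points of $V$ are the functions $v:X \to k$ modulo constants.
Such a point is fixed by $H \leq P$ if and only if $v(\sigma x)-v(x)=\ell_{\sigma}(v)$ for all $\sigma \in H$ and $x \in X$, and then $\sigma \mapsto \ell_{\sigma}(v)$ is additive on $H$. Hence
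\begin{equation}\label{eq:dim}
\dim V^{H}=|X/H|-1+\rk H.
\end{equation}

\begin{lemma}\label{lem:order-p}
Let $L \leq P$ have order $p$ and let $w \in \Z$ be divisible by $p$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item The $W[L]$-module $S_{w}$ is the sum of a trivial module and a free module. In particular, $\hH^{j}(L,S_{w})=0$ for odd $j$.
\item Restriction of functions identifies $B_{L}:=\bigoplus_{p \mid u}\hH^{0}(L,S_{u})$ with the ring of $p$th powers in $k[V^{L}]$.
Hence $H^{j}(L,\ol{S}_{w}) \to H^{j}(L,k) \otimes k[V^{L}]$ is injective for $j>0$.
\item Multiplication by $\lambda$ is an isomorphism $\hH^{j}(L,S_{w}) \to \hH^{j+1}(L,S_{w+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $w \geq 0$. First let $X=L=\langle \sigma \rangle$ and let $A=\Sym W[L]$.
The map $W[L] \to I$, $1 \mapsto \ell_{\sigma}$, is surjective with kernel spanned by the sum of the group elements.
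It gives $W$-split exact sequences $0 \to A_{u-1} \to A_{u} \to S_{u} \to 0$.
The monomial basis shows that $A_{u}$ is $W[L]$-free if $p \nmid u$, and that $A_{w}$ is the sum of a free module and the line spanned by a power of the product of the variables.
That product maps to the norm $\delta$ of $\ell_{\sigma}$.
It follows that $S_{w}$ is the sum of $W$ and a free module, and that the maps $S_{0} \to S_{w}$ and $S_{1} \to S_{w+1}$ given by $\delta^{w/p}$ induce isomorphisms on Tate cohomology.
Since $\delta$ restricts to $\ell_{\sigma}^{p}$ on the line $V^{L}$, and (iii) is clear for $w=0$, the lemma holds in this case.

In general $I(X) \cong I(L) \oplus W[X']$, where $X'=X \setminus Lx_{0}$.
The algebra $\Sym W[X']$ is the sum of a free $W[L]$-module and the polynomial ring on the products over the $L$-orbits.
The general case follows on taking tensor products.
\end{proof}

\section{The criterion for points on a line}\label{sec:line}

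Let $M_{0,n}$ be the smooth affine scheme of $n$ distinct ordered points on $\PP^{1}$ up to projective equivalence.
The symmetric group $\mathfrak{S}_{n}$ acts on it, faithfully on each fibre if $n \geq 5$.
For $x \in M_{0,n}(k)$, let $\cO_{x}$ be the local ring of $M_{0,n} \otimes W$ at $x$.
The stabiliser $G_{x}$ is the subgroup of $\PGL_{2}(k)$ that preserves the set of marked points.

A non-trivial finite $p$-subgroup of $\PGL_{2}(k)$ is conjugate to a group of translations.
It is therefore elementary abelian, fixes one point, and acts freely on the others.
In particular, the order of a $p$-subgroup of $G_{x}$ divides $n$ or $n-1$.
Conversely, every power of $p$ dividing $n$ or $n-1$ occurs for some $x$.

\begin{theorem}\label{thm:line}
Let $n \geq 5$ and $x \in M_{0,n}(k)$. Then $H^{1}(G_{x},\cO_{x})=0$ if and only if $p^{3}$ does not divide $|G_{x}|$.
\end{theorem}

This is proved in \S \ref{sec:proof-line}, using the results of \S\S \ref{sec:cech}--\ref{sec:rank3}.

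\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=2g+2$ and write $M_{0,n}=\Spec R$ over $\Z[1/2]$.
The branch divisor makes $\mathcal{H}_{g}$ a $\Z/2\Z$-gerbe over $[M_{0,n}/\mathfrak{S}_{n}]$ (see \cite{GV,LK}).
So the coarse moduli scheme of $\mathcal{H}_{g} \otimes A$ is $\Spec (R \otimes A)^{\mathfrak{S}_{n}}$ for every $A$, and $|\Aut(C)|=2|G_{x}|$ if $C$ is branched at $x$.
By Lemma \ref{lem:base-change} and the faithful flatness of $W$ over $\Z_{(p)}$, each of (i), (ii) and (iii) is equivalent to $H^{1}(\mathfrak{S}_{n},R \otimes W)=0$.
All the assertions now follow from Lemma \ref{lem:base-change} (ii) and Theorem \ref{thm:line}.
\end{proof}

The next lemma allows us to assume that the fixed point of a $p$-subgroup is marked.

\begin{lemma}\label{lem:marking}
Let $x \in M_{0,n}(k)$, and let $G \leq G_{x}$ have a non-trivial normal Sylow $p$-subgroup $P$ whose fixed point $\infty$ is not marked.
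Let $x' \in M_{0,n+1}(k)$ be obtained by marking $\infty$.
Then $H^{1}(G,\cO_{x}) \to H^{1}(G,\cO_{x'})$ is an isomorphism.
\end{lemma}

\begin{proof}
By taking $G/P$-invariants we may assume $G=P$.
Let $\mathcal{C} \cong \PP^{1}_{\cO_{x}}$ be the universal curve, with its action of $P$.
Its local ring at $\infty$ is $\cO_{x'}$, and $R\Gamma(\mathcal{C},\cO_{\mathcal{C}})=\cO_{x}$.
Let $\pi:\mathcal{C} \to \mathcal{C}/P$ be the quotient map and let $\mathcal{F}^{j}$ be the coherent sheaf $\hH^{j}(P,\pi_{*}\cO_{\mathcal{C}})$.
A finite affine cover of $\mathcal{C}/P$ gives a spectral sequence
\[
H^{i}(\mathcal{C}/P,\mathcal{F}^{j}) \Longrightarrow \hH^{i+j}(P,\cO_{x}).
\]
All closed points of $\mathcal{C}$ lie in the closed fibre, and all except $\infty$ have trivial stabiliser.
So the support of $\mathcal{F}^{j}$ has no closed point other than $\pi(\infty)$, and is therefore empty or the spectrum of a local ring.
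Thus $\mathcal{F}^{j}$ has no higher cohomology, and its module of global sections is its stalk $\hH^{j}(P,\cO_{x'})$.
\end{proof}

\section{A complete intersection and its \v{C}ech complex}\label{sec:cech}

Let $P$ have rank $r \in \{2,3\}$, and take $X=P$ with base point $1$.
Let $c \in \F_{p}^{\times}$ act on $P$ by $\sigma \mapsto \sigma^{c}$, and let $[c] \in W$ be its Teichm\"uller lift.
Then $\Gamma:=P \rtimes \F_{p}^{\times}$ permutes $X$ and so acts on $S$.
Write $\ell_{i}=\ell_{\sigma_{i}}$; these are coordinates on $V^{P}$.

For $\sigma \in P$ let $N(\sigma)=\prod_{\tau \in P}\tau\ell_{\sigma} \in S_{q}^{P}$.
It restricts to $\ell_{\sigma}^{q}$ on $V^{\langle \sigma \rangle}$.
Let $\mathfrak{t} \subset S^{P}$ be the ideal of sums of transfers from proper subgroups.
It contains $p$, and its elements vanish on $V^{P}$.
Expanding the product shows that the norm is additive modulo $\mathfrak{t}$.
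As $\ell_{\sigma\tau}=\ell_{\sigma}+\sigma\ell_{\tau}$, the map $\sigma \mapsto N(\sigma)$ is a homomorphism modulo $\mathfrak{t}$. Put
\[
N_{i}=\frac{1}{p-1}\sum_{c \in \F_{p}^{\times}}[c]^{-1}N(\sigma_{i}^{c}), \qquad T=S/(N_{1},\ldots,N_{r}), \qquad D=q-r-2.
\]
Then $c \cdot N_{i}=[c]N_{i}$ and $N_{i} \equiv N(\sigma_{i}) \bmod \mathfrak{t}$.
In particular, $N_{i}$ restricts to $\ell_{i}^{q}$ on $V^{P}$, and
\begin{equation}\label{eq:norm}
N(\sigma) \in WN_{1}+\cdots+WN_{r}+\mathfrak{t} \quad \text{for all } \sigma \in P.
\end{equation}

For $H \leq P$, the cone $Z^{H}:=V^{H} \cap \Spec \ol{T}$ meets the $r$-dimensional subspace $V^{P}$ only at the origin.
So by \eqref{eq:dim} it has dimension
\[
d_{H}:=[P:H]-1+\rk H-r.
\]
Hence $N_{1},\ldots,N_{r}$ is a regular sequence on $\ol{S}$ and on each $B_{L}$.
Thus $T$ is flat over $W$, and $\ol{T}$ is a complete intersection of dimension $D+1$.

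We choose homogeneous $h_{0},\ldots,h_{D} \in T^{\Gamma}$, of positive weights divisible by $q$, such that for all $H$ and $i$:
\begin{itemize}
\item $h_{i}$ vanishes on $Z^{H}$ if $d_{H} \leq i$;
\item $Z^{H} \cap \{h_{0}=\cdots=h_{i}=0\}$ has dimension $\max(d_{H}-i-1,0)$.
\end{itemize}
To see that this is possible, suppose that $h_{0},\ldots,h_{i-1}$ have been chosen.
Their zero set meets $\bigcup_{d_{H} \leq i}Z^{H}$ only at the origin.
By prime avoidance, some homogeneous element of $\ol{T}$ vanishes on this union but on no positive-dimensional component of any $Z^{H} \cap \{h_{0}=\cdots=h_{i-1}=0\}$.
We take $h_{i}$ to be the product of the $\Gamma$-conjugates of a homogeneous lift.

Let $K=(K^{0} \to \cdots \to K^{D})$ be the \v{C}ech complex, so that $K^{i}$ is the sum of the localisations $T[(h_{j_{0}} \cdots h_{j_{i}})^{-1}]$ with $j_{0}<\cdots<j_{i}$.
Let $K_{u}$ be its part of weight $u$.

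\begin{lemma}\label{lem:cech}
Let $u,w \in \Z$ satisfy $u+w=(r-1)q+1$. Let $\theta$ be the character $c \mapsto \det(c \mid I)[c]^{-r}$ of $\Gamma/P$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item There is an exact sequence of $W$-flat $W[\Gamma]$-modules
\[
0 \longrightarrow T_{u} \longrightarrow K_{u}^{0} \longrightarrow \cdots \longrightarrow K_{u}^{D} \longrightarrow (T_{w} \otimes \theta)^{*} \longrightarrow 0.
\]
\item The $P$-modules $K_{u}^{i}$ and $\ol{K}_{u}^{i}$ are projective relative to the subgroups $H$ with $d_{H}>i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $T$ is finite and free over $W[h_{0},\ldots,h_{D}]$.
So the augmented \v{C}ech complex is exact except at the end, and by local duality its final cokernel is the graded $W$-dual of the dualising module
$T \otimes \det I \otimes (N_{1} \wedge \cdots \wedge N_{r})^{-1}$.
The generator of this module has weight $q-1-rq$ and character $\theta$. This gives (i).

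Let $h=h_{j_{0}} \cdots h_{j_{i}}$, and let $J=\sum_{d_{H}>i}\Tr_{H}^{P}(T^{H})$.
This is a graded ideal of $T^{P}$ containing $q$.
Let $v$ be a $k$-point of $\Spec \ol{T}$ with $h(v) \neq 0$.
Since $j_{i} \geq i$, its stabiliser $H$ satisfies $d_{H}>i$.
Choose a function with value $1$ at $v$ and $0$ on the rest of the orbit.
The transfer to $P$ of its $H$-norm lies in $J$ and has value $1$ at $v$.
By the Nullstellensatz, $J$ contains a power of $h$.
Therefore $1=\sum_{d_{H}>i}\Tr_{H}^{P}(e_{H})$ with $e_{H} \in T[h^{-1}]^{H}$ of weight $0$, and (ii) follows from Higman's criterion.
\end{proof}

By (i) there is an $\F_{p}^{\times}$-equivariant long exact sequence
\begin{equation}\label{eq:les}
\cdots \to \hH^{j-D-1}(P,(T_{w} \otimes \theta)^{*}) \xrightarrow{\ \partial\ } \hH^{j}(P,T_{u}) \to \hH^{j}(P,K_{u}) \to \cdots .
\end{equation}
The same holds modulo $p$, and there $\partial$ commutes with $\beta$ up to sign.

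\section{Groups of rank at most two}\label{sec:rank2}

\begin{prop}\label{prop:rank2}
Suppose that $q \leq p^{2}$, and let $X$ be a non-empty finite free $P$-set. Then $H^{1}(P,S(X)_{w})=0$ whenever $q$ divides $w$.
\end{prop}

In the next two lemmas $q=p^{2}$ and we use the notation of \S \ref{sec:cech}. Thus $D=q-4$ is odd and $d_{L}=p-2$.
Let $u \leq 1$ with $u \equiv 1 \bmod q$, and put $B_{L}'=B_{L}/(N_{1},N_{2})$.

Since $N_{1},N_{2}$ is regular on $B_{L}$, Lemma \ref{lem:order-p} shows that for every $v \equiv 1 \bmod p$ the group $\hH^{j}(L,T_{v})$ is $(B_{L}')_{v-1}$ for odd $j$ and zero for even $j$.
Hence the complex $\hH^{j}(L,K_{u}^{\bullet})$ is zero for even $j$.
For odd $j$ it is the part $C_{L}$ of weight $u-1$ of the \v{C}ech complex of $B_{L}'$ with respect to the $h_{i}$.
The ring $B_{L}'$ is Cohen--Macaulay of dimension $p-2$, and the only common zero of the $h_{i}$ is the origin.
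Moreover, $C_{L}^{i}=0$ for $i>p-3$ by Lemma \ref{lem:cech} (ii).
We therefore have an exact sequence of $k[P/L]$-modules
\begin{equation}\label{eq:CL}
0 \longrightarrow (B_{L}')_{u-1} \longrightarrow C_{L}^{0} \longrightarrow \cdots \longrightarrow C_{L}^{p-3},
\end{equation}
in which $(B_{L}')_{u-1}$ is $k$ if $u=1$ and is zero otherwise.

\begin{lemma}\label{lem:upper}
The $W$-module $\hH^{D-1}(P,K_{u})$ is zero if $u<1$, and has length at most $(p+1)(p-3)/2$ if $u=1$.
\end{lemma}

\begin{proof}
Let $M$ be projective relative to the subgroups of order $p$.
Then each $\hH^{j}(L,M)$ is a free $k[P/L]$-module, and restriction gives $\hH^{j}(P,M) \cong \bigoplus_{L}\hH^{j}(L,M)^{P/L}$.
Indeed, it suffices to check this for a module induced from one $L$, where it follows from Shapiro's Lemma and the Mackey formula.

Apply this to the spectral sequence $E_{1}^{i,j}=\hH^{j}(P,K_{u}^{i}) \Rightarrow \hH^{i+j}(P,K_{u})$.
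The term $E_{1}^{i,j}$ vanishes unless $j$ is odd and $0 \leq i \leq p-3$.
As \eqref{eq:CL} is the start of an injective resolution, for odd $j$ and $i<p-3$ we have
\[
E_{2}^{i,j}=\textstyle\bigoplus_{L}H^{i}(P/L,(B_{L}')_{u-1}).
\]
Since $D-1$ is even, only odd $i$ contribute to total degree $D-1$.
There are $(p-3)/2$ such values, all less than $p-3$, and there are $p+1$ subgroups $L$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $j \in \{D-1,D\}$ and $\phi \in H^{j-1}(P,W)$.
If $\lambda\phi \in H^{j}(P,T_{1})$ maps to zero in $\hH^{j}(P,K_{1})$, then $\phi \in F_{L}^{p-2}$ for every $L$.
\end{lemma}

\begin{proof}
Let $Y^{i}$ be the kernel of $K_{1}^{i} \to K_{1}^{i+1}$, so that $Y^{0}=T_{1}=I$.
For $0 \leq i \leq p-3$ we have exact sequences $0 \to Y^{i} \to K_{1}^{i} \to Y^{i+1} \to 0$.
By \eqref{eq:CL} and induction on $i$, the map $\hH^{*}(L,Y^{i}) \to \hH^{*}(L,K_{1}^{i})$ is injective in this range.
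So the connecting morphism $R\Gamma(L,Y^{i+1}) \to R\Gamma(L,Y^{i})[1]$ is zero on cohomology.
Its restriction to $\tau_{\leq t}$ of the source therefore factors through $\tau_{\leq t-1}$ of the target, in the derived category of $P/L$-modules.
This means that the connecting homomorphism in the cohomology of $P$ sends $F_{L}^{s}$ into $F_{L}^{s+1}$.

By \eqref{eq:les}, the class $\lambda\phi$ is in the image of the iterated connecting homomorphism $\partial$.
In particular it comes from $H^{j-p+2}(P,Y^{p-2})$, where $j-p+2>0$.
Hence $\lambda\phi \in F_{L}^{p-2}$.
Finally, $\lambda:R\Gamma(L,W) \to R\Gamma(L,I)[1]$ is an isomorphism on cohomology in positive degrees, and so on $\tau_{>t}$ for $t=j-1-(p-2) \geq 0$.
Thus $\phi \in F_{L}^{p-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank2}]
The case $q=1$ is trivial and the case $q=p$ is Lemma \ref{lem:order-p} (i).
Let $q=p^{2}$, and suppose first that $X=P$.
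We claim that $H^{1}(P,T_{w})=0$ whenever $q \mid w$. This is clear for $w \leq 0$.
For $w>0$, put $u=q+1-w$.
The group $H^{1}(P,T_{w})$ is dual to the middle term of the exact sequence
\[
H^{D-1}(P,T_{u}) \xrightarrow{\alpha} \hH^{D-1}(P,K_{u}) \to \hH^{-1}(P,T_{w}^{*}) \to H^{D}(P,T_{u}) \xrightarrow{\alpha'} \hH^{D}(P,K_{u}).
\]
If $w>q$ then $T_{u}=0$, and the claim follows from Lemma \ref{lem:upper}.

Let $w=q$, so that $u=1$.
Multiplication by $\lambda$ identifies $H^{j}(P,T_{1})$ with $H^{j-1}(P,W)$ for $j \geq 2$.
In positive degrees, $H^{*}(P,W)$ is $k[b_{1},b_{2}] \oplus \xi k[b_{1},b_{2}]$, where $\xi=\beta(a_{1}a_{2})$.
If $\psi$ is a form in $b_{1},b_{2}$ that is exactly divisible by $b_{\chi}^{e}$, and $L=\ker\chi$, then modulo $p$ the classes $\psi$ and $\xi\psi$ have $F_{L}$-filtration exactly $2e$ and $2e+1$.

The source of $\alpha'$ corresponds to the forms $\psi$ of polynomial degree $(q-5)/2$.
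By Lemma \ref{lem:kernel}, a form in the kernel is divisible by $\Delta^{(p-1)/2}$, which has polynomial degree $(q-1)/2$.
So $\alpha'$ is injective.

The source of $\alpha$ corresponds to the classes $\xi\psi$ with $\psi$ of polynomial degree $(q-9)/2$.
For a class in the kernel, $\psi$ is divisible by $\Delta^{(p-3)/2}$, which has polynomial degree $(p+1)(p-3)/2 \leq (q-9)/2$.
So the image of $\alpha$ has dimension at least $(p+1)(p-3)/2$, and $\alpha$ is surjective by Lemma \ref{lem:upper}.
This proves the claim.

The exact sequences given by multiplication by $N_{2}$ and by $N_{1}$ now show, by induction on $w/q$, that $H^{1}(P,(S/N_{1}S)_{w})=0$ and then that $H^{1}(P,S_{w})=0$.

For general $X$, write $I(X) \cong I(P) \oplus W[X']$ with $X'$ a free $P$-set.
The order of the stabiliser of a monomial in $\Sym W[X']$ divides its weight.
So $S(X)_{w}$ is a sum of modules $\Ind_{H}^{P}S(P)_{w'}$ with $|H|$ dividing $w'$.
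We conclude by Shapiro's Lemma and the cases already treated.
\end{proof}

\section{Groups of rank three}\label{sec:rank3}

We now take $q=p^{3}$ in \S \ref{sec:cech}. Then $D=q-5$, $d_{L}=p^{2}-3$, and $d_{H}=p-2$ for $|H|=p^{2}$.

\begin{prop}\label{prop:rank3}
There exists $f \in \ol{S}_{q}^{P}$ such that $\beta f \neq 0$ in $H^{1}(P,\ol{S}_{q})$ and each $c \in \F_{p}^{\times}$ acts on $f$ as multiplication by $c$.
\end{prop}

We shall find a class in $H^{D-1}(P,\ol{T}_{q+1})$ that vanishes on the \v{C}ech complex and has non-zero Bockstein.
The next two subsections provide tests for these two properties.

\subsection{Classes that vanish on the \v{C}ech complex}

\begin{definition}\label{def:level}
Let $M$ be a $k[P]$-module, and regard $z \in H^{j}(P,M)$ as a morphism $k \to M[j]$ in the derived category.
We say that $z$ \emph{has level $(s,t)$} if it factors through a chain map $k \to E$, where $E$ is a bounded complex of $k[P]$-modules such that
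\begin{enumerate}[label=\rm{(\roman*)}]
\item over each subgroup of order $p$, the complex $E$ is homotopy equivalent to one in homological degrees $\geq s$;
\item over each subgroup of order $p^{2}$, it is homotopy equivalent to one in homological degrees $\geq t$.
\end{enumerate}
\end{definition}

Every class has level $(0,0)$, and maps of coefficients preserve levels.
Taking tensor products of the complexes shows that levels add under cup products.
Put $\varepsilon=\beta(a_{1}a_{2}a_{3}) \in H^{4}(P,k)$.

\begin{lemma}\label{lem:levels}
The class $\Delta$ has level $(2p+2,2)$, and $\varepsilon$ has level $(2,1)$.
A class that lies in $F_{L}^{s}$ for every $L$ has level $(s,0)$.
\end{lemma}

\begin{proof}
Let $Q=P/\ker\chi$ with $\chi \neq 0$.
The class $b_{\chi}$ factors through the augmented periodic resolution $k[Q] \to k[Q] \to k$, in degrees $2,1,0$.
Over $\ker\chi$ this complex is homotopy equivalent to $k[2]$.
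Each $L$ lies in $p+1$ maximal subgroups, so the tensor product of these complexes gives the claim for $\Delta$.

For $\varepsilon$ we work with its lift to $H^{4}(P,W)$.
Let $E_{1}=\bigoplus_{|H|=p^{2}}W[P/H]$, let $Y$ be the kernel of the augmentation $E_{1} \to W$, and let $E_{2}=\bigoplus_{L}\Ind_{L}^{P}Y$.
The map $E_{1} \to W$ is split surjective over each proper subgroup, and $E_{2} \to Y$ is split surjective over each $L$.
So the reduction of $E=(E_{2} \to E_{1} \to W)$ satisfies the conditions for level $(2,1)$.
As $\varepsilon$ restricts to zero on each $H$, it comes from $\Ext^{3}_{P}(Y,W)$.
The obstruction to factoring it through $E$ then lies in
$\Ext_{P}^{3}(E_{2},W)=\bigoplus_{L}H^{3}(L,Y^{*})$.
This is zero, because over $L$ the module $Y$ is a summand of a permutation lattice.

Finally, let $z \in F_{L}^{s}H^{j}(P,M)$ for every $L$. We may assume $j \geq s$.
Let $R_{L}$ be a free $k[P/L]$-resolution of $k$.
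By attaching free $k[P]$-modules to kill homology, enlarge $\bigoplus_{L}R_{L}$ to a resolution $R \to k$.
Over $L$, the map $R_{L} \to k$ is a homotopy equivalence, and $R/R_{L}$ is an acyclic complex of free modules in non-negative degrees.
So $R \to k$ is a homotopy equivalence over each $L$.
Hence the cone $E$ of $R_{<s} \to k$ satisfies the conditions for level $(s,0)$.
By \S \ref{subsec:elem}, $z$ pulls back to zero on $\bigoplus_{L}(R_{L})_{<s}$.
The quotient of $R_{<s}$ by this subcomplex consists of free modules in degrees less than $j$.
So $z$ pulls back to zero on $R_{<s}$, and therefore factors through $E$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
If $z \in H^{j}(P,\ol{T}_{u})$ has level $(p^{2}-3,p-2)$, then its image in $\hH^{j}(P,\ol{K}_{u})$ is zero.
\end{lemma}

\begin{proof}
Let $E$ be as in Definition \ref{def:level}, and let $K'$ be the quotient of $\ol{K}_{0}$ by its terms in degrees $\geq p^{2}-3$.
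By Lemma \ref{lem:cech} (ii), the module $K'^{i}$ is projective relative to the subgroups of order $p^{2}$ if $i<p-2$, and relative to those of order $p$ if $p-2 \leq i<p^{2}-3$.
Since $(\Ind_{H}^{P}M \otimes E)^{P} \cong (M \otimes E)^{H}$, it follows that $H_{i}((K'^{i} \otimes E)^{P})=0$ for every $i$.
Hence the total complex $(K' \otimes E)^{P}$ has no cohomology in degree $0$, and the map $k \to K' \otimes E$ is null-homotopic.
So $z$ maps to zero in $\hH^{j}(P,K' \otimes \ol{T}_{u})$.
This group equals $\hH^{j}(P,\ol{K}_{0} \otimes \ol{T}_{u})$, because the discarded terms are projective.
Now apply the multiplication map $\ol{K}_{0} \otimes \ol{T}_{u} \to \ol{K}_{u}$.
\end{proof}

\subsection{Cohomology with $\Delta$ inverted}
For $i \geq 0$, let $\lambda_{i} \in H^{1}(P,\ol{S}_{p^{i}})$ be the class of the cocycle $\sigma \mapsto \ell_{\sigma}^{p^{i}}$.
Thus $\lambda_{0}$ is the reduction of $\lambda$.
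For $i \geq 1$, put $\mu_{i}=\beta\lambda_{i}$.
All these classes are fixed by $\F_{p}^{\times}$.

The class $\mu_{i}$ is represented by $(\sigma,\tau) \mapsto \gamma_{i}(\ell_{\sigma},\sigma\ell_{\tau})$, where $\gamma_{i}(s,t)=(s^{p^{i}}+t^{p^{i}}-(s+t)^{p^{i}})/p$.
Let $L=\langle\sigma\rangle$, let $a \in H^{1}(L,k)$ satisfy $a(\sigma)=1$, and let $b=\beta a$.
The cocycle $\gamma_{i}$ on $\F_{p}$ represents $b$.
So under restriction to $H^{*}(L,k) \otimes k[V^{L}]$ we have
\begin{equation}\label{eq:res-L}
\lambda_{i} \longmapsto \ell_{\sigma}^{p^{i}}a, \qquad \mu_{i} \longmapsto \ell_{\sigma}^{p^{i}}b.
\end{equation}
On $V^{P}$ the cocycle for $\mu_{i}$ is symmetric, so its class is a linear combination of the $b_{j}$.
Hence under restriction to $H^{*}(P,k) \otimes k[V^{P}]$ we have
\begin{equation}\label{eq:res-P}
\lambda_{i} \longmapsto \textstyle\sum_{j}\ell_{j}^{p^{i}}a_{j}, \qquad \mu_{i} \longmapsto \sum_{j}\ell_{j}^{p^{i}}b_{j}.
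\end{equation}

\begin{lemma}\label{lem:localise}
Let $\mathcal{E}=H^{*}(P,k)[\Delta^{-1}]$. Then $H^{*}(P,\ol{S})[\Delta^{-1}]$ is a free $\mathcal{E}$-module with basis the monomials of
$\Lambda(\lambda_{0},\lambda_{1},\lambda_{2}) \otimes k[\mu_{1},\mu_{2},\mu_{3}]$.
\end{lemma}

\begin{proof}
Let $A=W[X_{\sigma}:\sigma \in P]$, and let $\Ga$ act by $X_{\sigma} \mapsto X_{\sigma}+t$.
As $A=S[X_{1}]$, we have $R\Gamma(\Ga,A)=S$, and likewise modulo $p$.
We obtain a ring homomorphism
\[
H^{*}(\Ga,k) \longrightarrow H^{*}(P \times \Ga,\ol{A})=H^{*}(P,\ol{S})
\]
that commutes with Bocksteins.
The coboundary of $X_{1}^{p^{i}}$ shows that it sends $[t^{p^{i}}]$ to $-\lambda_{i}$, and hence $[\gamma_{i}]$ to $-\mu_{i}$.

Let $C$ be the normalised Hochschild complex of $\Ga$ with coefficients in $\ol{A}$.
It is a resolution of $\ol{S}$ by permutation $k[P]$-modules, and is bounded in each weight.
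For such a module $M$, let $M[P]$ be the quotient of $M^{P}$ by the transfers from proper subgroups.
The natural map $\mathcal{E} \otimes M[P] \to H^{*}(P,M)[\Delta^{-1}]$ is an isomorphism, as one checks for $M=k[P/H]$.

Now $\ol{A}[P]=k[\nu]$ with $\nu=\prod_{\sigma}X_{\sigma}$.
The group $\Ga$ acts on it by $\nu \mapsto \nu+t^{q}$, since the norm is additive modulo transfers.
So $k[\nu]$ is induced from the trivial module of the Frobenius kernel $\alpha_{q}$.
Hence $C[P]$ computes $H^{*}(\alpha_{q},k)$, and the inclusion of the cochains with values in $k$ induces restriction from $\Ga$.
By \cite[I.4.27]{Ja},
\[
H^{*}(\alpha_{q},k)=\Lambda([t],[t^{p}],[t^{p^{2}}]) \otimes k[\,[\gamma_{1}],[\gamma_{2}],[\gamma_{3}]\,].
\]
Let $C' \subset C$ be spanned by the $k$-valued cocycles given by the monomials in these generators.
Then $P$ acts trivially on $C'$, and $C' \to C[P]$ is a quasi-isomorphism.
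So $C' \to C$ induces an isomorphism on the second pages of the spectral sequences with $E_{1}^{i,*}=H^{*}(P,C'^{i})[\Delta^{-1}]$ and $H^{*}(P,C^{i})[\Delta^{-1}]$.
Therefore $\mathcal{E} \otimes C' \cong H^{*}(P,\ol{S})[\Delta^{-1}]$.
\end{proof}

\subsection{An invariant that does not lift}

\begin{proof}[Proof of Proposition \ref{prop:rank3}]
\emph{Step 1: construction of a class.}
Let $H_{1}=\langle \sigma_{2},\sigma_{3} \rangle$ and put
\[
y=\mu_{1}^{p}-b_{1}^{p-1}\mu_{2} \in H^{2p}(P,\ol{S}_{p^{2}}), \qquad
\psi_{\chi}=b_{\chi}^{p}-b_{1}^{p-1}b_{\chi}=\prod_{c \in \F_{p}}(b_{\chi}-cb_{1}).
\]
Suppose that $L \not\leq H_{1}$.
Then one factor of $\psi_{\chi}$ is inflated from $P/L$, so $\psi_{\chi} \in F_{L}^{2}$.
By \eqref{eq:res-L} and Lemma \ref{lem:order-p} (ii), $y$ restricts to zero on $L$.
Now $y$ is the reduction of a class in $H^{2p}(P,S_{p^{2}})$.
This class also restricts to zero, since $H^{2p}(L,S_{p^{2}})$ is killed by $p$.
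It then lies in $F_{L}^{2}$, because $H^{2p-1}(L,S_{p^{2}})=0$. So $y \in F_{L}^{2}$.

For each of the $p+1$ subgroups $L=\langle \sigma_{L} \rangle \leq H_{1}$, choose characters $\chi_{0},\ldots,\chi_{p-1}$ with $\chi_{i}(\sigma_{L})=1$, such that each of the other $p$ subgroups of order $p$ in $H_{1}$ is killed by one of them.
Let $\phi_{L}=a_{\chi_{0}}\psi_{\chi_{1}} \cdots \psi_{\chi_{p-1}}$.
This restricts to $ab^{p(p-1)}$ on $L$ and to zero on the other $p$ subgroups. Define
\[
v=y^{p-1}\lambda_{2}-\sum_{L \leq H_{1}}N(\sigma_{L})\phi_{L} \in H^{2p^{2}-2p+1}(P,\ol{S}_{q}).
\]
If $L \not\leq H_{1}$ then $v \in F_{L}^{2p-2}$.
If $L \leq H_{1}$ then $y^{p-1}\lambda_{2}$ and the sum both map to $\ell_{\sigma_{L}}^{q}ab^{p(p-1)}$ under \eqref{eq:res-L}.
In this case $v \in F_{L}^{1}$ by Lemma \ref{lem:order-p} (ii), while $a_{1}b_{1}^{p-2} \in F_{L}^{2p-3}$.
Thus $a_{1}b_{1}^{p-2}v \in F_{L}^{2p-2}$ for every $L$.

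Let $m=(p-3)/2$ and define
\[
z=\lambda_{0}b_{1}^{p-3} \cdot \varepsilon \cdot \Delta^{m} \cdot a_{1}b_{1}^{p-2}v \in H^{*}(P,\ol{T}_{q+1}).
\]
Its degree is
\[
(2p-5)+4+(p-3)(p^{2}+p+1)+(2p^{2}-2)=q-6=D-1.
\]
By Lemma \ref{lem:levels} it has level
\[
(2,1)+m(2p+2,2)+(2p-2,0)=(p^{2}-3,p-2).
\]
By Lemma \ref{lem:vanishing} and \eqref{eq:les} modulo $p$, we therefore have $z=\partial\zeta$ for some $\zeta \in \hH^{-2}(P,(\ol{T}_{q} \otimes \theta)^{*})$.

\emph{Step 2: its Bockstein is non-zero.}
By \eqref{eq:norm}, each $N(\sigma)$ vanishes in $H^{*}(P,\ol{T})[\Delta^{-1}]$. So the image of $z$ in this ring is
\[
z_{0}=\lambda_{0}b_{1}^{2p-5}\Delta^{m}y^{p-1}\varepsilon a_{1}\lambda_{2}.
\]
As $\beta\Delta=0$, the Bockstein extends to the localisation, and
\[
\beta z_{0}=\pm\lambda_{0}\eta, \qquad \text{where } \eta=b_{1}^{2p-5}\Delta^{m}y^{p-1}\varepsilon(b_{1}\lambda_{2}-a_{1}\mu_{2}).
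\]
Regard $\eta$ as an element of $H^{*}(P,\ol{S}_{q})[\Delta^{-1}]$.
It is non-zero by Lemma \ref{lem:localise}, since the coefficient of $\mu_{1}^{p(p-1)}\lambda_{2}$ is $b_{1}^{2p-4}\Delta^{m}\varepsilon$.
On the other hand, $\varepsilon a_{j}=b_{j}a_{1}a_{2}a_{3}$, and so $\varepsilon(b_{1}a_{j}-a_{1}b_{j})=0$ for each $j$.
By \eqref{eq:res-P}, $\eta$ restricts to zero on $V^{P}$.

Suppose that $\beta z_{0}=0$.
The exact sequence $0 \to \ol{I}^{\,3} \to \ol{S}_{q+1} \to \ol{T}_{q+1} \to 0$ and Lemma \ref{lem:localise} in weight $1$ give
$\lambda_{0}\eta=\lambda_{0}\sum_{i}N_{i}e_{i}$ with $e_{i} \in \mathcal{E}$.
No basis monomial of weight $q$ involves $\lambda_{0}$, so the same lemma gives $\eta=\sum_{i}N_{i}e_{i}$.
Restricting to $V^{P}$, we obtain $\sum_{i}\ell_{i}^{q}e_{i}=0$.
Hence all the $e_{i}$ vanish and $\eta=0$, a contradiction.
Thus $\beta z_{0} \neq 0$.

\emph{Step 3: characters and duality.}
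An element $c \in \F_{p}^{\times}$ acts on $a_{i}$ and $b_{i}$ by $c^{-1}$.
So it fixes $y$ and acts on both $\varepsilon$ and $\Delta$ by $c^{-3}$.
It therefore acts on $z_{0}$ by
\[
c^{-(2p-5)-3m-3-1}=c^{(p-1)/2+2}.
\]
Replace $\zeta$ by its projection to the eigenspace for this character.
Then $\partial\zeta$ still localises to $z_{0}$, and so $\beta\zeta \neq 0$.

A generator of $\F_{p}^{\times}$ permutes $P \setminus \{1\}$ in $p^{2}+p+1$ cycles of even length, and so has determinant $-1$ on $I$.
Hence $\theta(c)=[c]^{(p-1)/2-3}$.
Removing the twist by $\theta$, we may regard $\zeta$ as an element of $\hH^{-2}(P,\ol{T}_{q}^{*})$ on which $c$ acts by $c^{-1}$.

The cup product
\[
\hH^{0}(P,\ol{T}_{q}) \times \hH^{-1}(P,\ol{T}_{q}^{*}) \longrightarrow \hH^{-1}(P,k)=k
\]
is a perfect pairing, invariant under $\F_{p}^{\times}$.
So there exists $f \in \ol{T}_{q}^{P}$, on which $c$ acts by $c$, with $f \cdot \beta\zeta \neq 0$.
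We have $\beta(f \cdot \zeta)=0$, because $\hH^{-1}(P,W)=0$.
Hence $\beta f \neq 0$.
Finally, the sequence $0 \to \bigoplus_{i}kN_{i} \to \ol{S}_{q} \to \ol{T}_{q} \to 0$ splits over $\Gamma$: a retraction is given by restricting to $V^{P}$ and taking the coefficients of the $\ell_{i}^{q}$.
So $f$ lifts to an element of $\ol{S}_{q}^{P}$ with the required properties.
\end{proof}

\section{Proof of Theorem \ref{thm:line}}\label{sec:proof-line}

Let $X$ be a finite set of labels.
Placing one further marked point at $\infty$ identifies $M_{0,|X|+1} \otimes W$ with an open subscheme of $\Proj S(X)$, compatibly with permutations of $X$.
Suppose that $P$ acts freely on $X$ and fixes a $k$-point $x'$ of this scheme.
Every homogeneous element not vanishing at $x'$ divides its norm.
So $\cO_{x'}$ is the part of weight $0$ of the localisation of $S(X)$ at these norms.
In particular, it is a direct limit of $P$-modules $S(X)_{w}$ with $q \mid w$.

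\subsection{Stabilisers of order not divisible by $p^{3}$}
Let $x \in M_{0,n}(k)$ and let $P$ be a Sylow $p$-subgroup of $G_{x}$, of order at most $p^{2}$.
It suffices to show that $H^{1}(P,\cO_{x})=0$, and we may assume $P \neq 1$.
By Lemma \ref{lem:marking}, we may also assume that the fixed point of $P$ is marked.
Since cohomology commutes with direct limits, the result follows from Proposition \ref{prop:rank2}.

\subsection{Stabilisers of order divisible by $p^{3}$}\label{subsec:generic}
Let $q=p^{3}$.
In a suitable coordinate, a configuration whose stabiliser has order divisible by $q$ is $X$ or $X \cup \{\infty\}$, where
\[
X=\bigsqcup_{j=1}^{e}(t_{j}+P), \qquad P=\F_{p}v_{1} \oplus \F_{p}v_{2} \oplus \F_{p}v_{3} \subset k.
\]
By Lemma \ref{lem:base-change} (ii), the set of points with $H^{1}(G_{x},\cO_{x}) \neq 0$ is closed.
So it suffices to treat the Zariski dense set of parameters for which the $t_{j}$ and $v_{i}$ are algebraically independent over $\F_{p}$.
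Fix such parameters, and let $x$ and $x'$ be the points given by $X$ and $X \cup \{\infty\}$.

We first find the stabilisers.
Every finite subgroup of $\PGL_{2}(k)$ containing $P$ fixes $\infty$.
Indeed, represent one of its elements by a matrix in $\SL_{2}(k)$ with trace $s$ and lower left entry $d$.
Its product with translation by $v_{i}$ has trace $s+dv_{i}$.
Traces of elements of finite order are algebraic over $\F_{p}$, whereas $v_{1}/v_{2}$ is not, so $d=0$.

Thus $G:=G_{x}=G_{x'}$ consists of maps $t \mapsto ct+c'$ with $c$ a root of unity.
Such a map multiplies the differences of points of $X$ by $c$.
Since the $t_{j}$ and $v_{i}$ are linearly independent over $\ol{\F}_{p}$, we get $c \in \F_{p}^{\times}$.
For the same reason, given two distinct cosets in $X$, either $c=1$ and both are preserved, or $c=-1$ and they are exchanged. Therefore
\[
G=P \rtimes \F_{p}^{\times} \text{ if } e=1, \qquad G=P \rtimes \{\pm 1\} \text{ if } e=2, \qquad G=P \text{ if } e \geq 3.
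\]
We regard $G$ as a subgroup of $\Gamma$, taking the origin at $t_{1}$ if $e=1$ and at $(t_{1}+t_{2})/2$ if $e=2$.

The map $X \to P$, $t_{j}+v \mapsto v$, is then $G$-equivariant.
The induced map $W[X] \to W[P]$ has a $G$-equivariant section: average over the fibres if $e \leq 2$, and use the first coset if $e \geq 3$.
So $S(P)$ is a $G$-equivariant retract of the graded ring $S(X)$.
Regard $N_{1}$, and the element $f$ of Proposition \ref{prop:rank3}, as functions on $V(X)$ in this way.
Then $\beta f \neq 0$ in $H^{1}(P,\ol{S(X)})$.
Let $\tilde{x} \in V(X)^{P}$ be the point above $x'$ given by the inclusion $X \subset k$.
We have $N_{1}(\tilde{x})=v_{1}^{q} \neq 0$.
As $f$ and $N_{1}$ have the same weight and the same character, $f/N_{1} \in \ol{\cO}_{x'}^{\,G}$.

We claim that $\beta(f/N_{1})=(\beta f)/N_{1}$ is non-zero in $H^{1}(P,\ol{\cO}_{x'})$.
Otherwise $h \cdot \beta f=0$ for some homogeneous $P$-invariant $h$ with $h(\tilde{x}) \neq 0$.
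Translation of $V(X)$ by $t\tilde{x}$ defines a $P$-equivariant ring homomorphism $\ol{S(X)} \to \ol{S(X)}[t]$.
It sends $h$ to a polynomial in $t$ with leading coefficient $h(\tilde{x}) \in k^{\times}$, and such a polynomial acts injectively on $H^{1}(P,\ol{S(X)})[t]$.
So the image of $\beta f$ is zero.
Setting $t=0$ gives $\beta f=0$, a contradiction.

It follows that $f/N_{1}$ does not lift to $\cO_{x'}^{G}$.
Hence $H^{1}(G,\cO_{x'}) \neq 0$, and by Lemma \ref{lem:marking} also $H^{1}(G,\cO_{x}) \neq 0$. \qed

\section{Proof of Theorem \ref{thm:binary}}\label{sec:binary}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Write $n=ep^{3}+\rho$ with $e \geq 1$ and $0 \leq \rho<p^{3}$.
Take $X$, $x$, $x'$ and $G$ as in \S \ref{subsec:generic}, and let $F$ be a binary form over $k$ with divisor $X+\rho \cdot \infty$.
Every root has multiplicity less than $n/2$, so $F$ is stable.
The stabiliser of its divisor in $\PGL_{2}$ is reduced, as $F$ has at least three simple roots, and it equals $G$.

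Let $\cO$ be the universal deformation ring over $W$ of the pair $(\PP^{1},X+\rho \cdot \infty)$; it is a power series ring.
By Hensel's Lemma, a deformation of the divisor is uniquely the sum of deformations of $X$ and of $\rho \cdot \infty$.
Forgetting the second summand, and taking an extra marked point with multiplicity $\rho$, give $G$-equivariant maps
\[
\widehat{\cO}_{x} \longrightarrow \cO \longrightarrow \widehat{\cO}_{x'}.
\]
Their composite is the natural map.
By Lemma \ref{lem:marking} and \S \ref{subsec:generic}, it is non-zero on $H^{1}(G,-)$.
Hence $H^{1}(G,\cO) \neq 0$, and so $\cO^{G} \to \ol{\cO}^{G}$ is not surjective.

Over both $W$ and $k$, the coarse moduli space of the stack of stable divisors of degree $n$ on $\PP^{1}$ modulo $\PGL_{2}$ is an open subscheme of $\Proj$ of the ring of invariants (see \cite{Ses} and \cite{Al}).
Its completed local rings at $F$ in the two cases are $\cO^{G}$ and $\ol{\cO}^{G}$.
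If the reduction map in the theorem were surjective, then it would remain so after the flat base change to $W$.
It would then induce a surjection $\cO^{G} \to \ol{\cO}^{G}$, which is a contradiction.
\end{proof}

\end{document}
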